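# Lifshitz point, incommensurate order and exact ground states in two coupled parabolic channels of Wigner crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parallel channels of classical particles are studied at zero temperature. The particles are parabolically confined and repel through $r^{-n}e^{-\kappa r}$. For all $n$, $\kappa$ and densities we prove that the soft mode of the straight staggered crystal stays at the zone boundary up to a unique Lifshitz separation, and then moves continuously toward the middle of the zone. For strong screening or large $n$ we solve the global minimization problem, keeping all neighbors and allowing all periods. In an explicit window of separations, the straight crystal is the unique ground state exactly when it is linearly stable. On one side of the Lifshitz point it turns continuously into a zigzag. On the other side it turns continuously into a modulated state whose wave number varies with the separation, so no finite list of periodic phases describes the phase diagram.

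## I. Introduction

Repelling particles in a narrow channel form a chain, which buckles as the confinement is relaxed. The resulting structures have been mapped numerically [1,2], and the first buckling step, the zigzag transition, has been described by Landau theory [3,4].

Galván-Moya, Nelissen and Peeters [5] studied two coupled channels. For vertical coupling, their Monte Carlo simulations gave a finite list of crystalline phases and a zigzag transition that exists only at low density. They described this transition by a Ginzburg-Landau theory built on the interchannel interaction, and interpreted it as a reduction of the Brillouin zone. These methods do not decide whether the structures are global minima, and they leave open what replaces the zigzag transition at higher density.

Later work on a single channel showed that local stability can be misleading. For short-range forces, coupling to compression makes the zigzag transition first order [6,7]. Rigorous crystallization results are available on a line [8,9] and, recently, in the homogeneous plane [10]. They do not include a confined transverse coordinate.

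Here we prove ground-state theorems for the coupled channels, and find that the zigzag line ends at a Lifshitz point [11]. Such points are familiar from model chains with competing first- and second-neighbor couplings [12]. In the present system, the separation of the channels tunes that competition. To our knowledge, neither this point nor the incommensurate regime beyond it has been reported for the model.

Section II defines the model. Section III states the results for vertical coupling and for a horizontal offset. Section IV contains the proofs, and Sec. V the conclusions.

## II. Model system

The channels run along $x$, at heights $\pm d/2$ and with trap centers $y=\pm d_y/2$. Each has linear density $\eta$. In the units of Ref. [5], two particles at squared distance $s$ have the energy
$$f(s)=s^{-n/2}e^{-\kappa\sqrt s},\qquad w(s):=-f'(s).$$
We take $n\ge1$ and $\kappa\ge0$, excluding the nonsummable case $n=1$, $\kappa=0$. A magnetic field does not affect static states.

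A *configuration* is periodic in $x$, with $M$ particles per cell, half in each channel. The cell length is $Mb$, where $b=1/2\eta$, and $M$ is arbitrary. Particles are numbered by increasing $x$, and $\sigma_i=\pm1$ labels the channel. The energy per cell is
$$E=\upsilon^2\sum_{i=1}^M\Big(y_i-\frac{\sigma_id_y}2\Big)^2+\sum_{i=1}^M\sum_{j\ge1}f(s_{ij}),\tag{1}$$
$$s_{ij}=(x_{i+j}-x_i)^2+(y_{i+j}-y_i)^2+d^2[\sigma_{i+j}\ne\sigma_i],$$
where $[\cdot]$ is 1 if the statement holds and 0 otherwise. A *ground state* minimizes $E/M$ over all configurations and all $M$. Uniqueness is understood up to translation.

The two-row state $S(\Delta)$ has $x_i=ib$, $\sigma_i=(-1)^i$ and $y_i=\sigma_i\Delta/2$. It is straight for $\Delta=0$ and a zigzag otherwise. Put
$$D^2=d^2+\Delta^2,\qquad s_j=j^2b^2+D^2[j\text{ odd}],\qquad w_j=w(s_j),$$
$$\Omega(k)=4\sum_{j\ge1}w_j\sin^2\frac{jk}2,\qquad \Lambda(D)=\max_k\Omega(k),\qquad \Pi(D)=\Omega(\pi).\tag{2}$$
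The energy of $S(\Delta)$ is stationary when
$$\upsilon^2(\Delta-d_y)=\Delta\,\Pi(D).\tag{3}$$
For $d_y=0$, a small transverse displacement of $S(0)$ costs $\sum_k(\upsilon^2-\Omega(k))|\hat y_k|^2$, with the normalization $\sum|\hat y_k|^2=\sum y_i^2$. Thus $S(0)$ is unstable if $\upsilon^2<\Lambda(d)$.

## III. Ground states and transitions

### A. Case A: Vertical coupling

Let $d_y=0$. The first two theorems hold for all $n$, $\kappa$ and $\eta$.

**Theorem 1.** *The equation $\sum_j(-1)^jj^2w_j=0$ has exactly one root $D_L>0$. The function $\Omega$ has a unique maximizer $q$ in $[0,\pi]$. For $D\le D_L$, $q=\pi$. As $D$ increases from $D_L$ to $\infty$, $q$ decreases strictly and continuously from $\pi$ to $\pi/2$.*

The theory of Ref. [5] uses the full interparticle distance in its phase factors, and its critical wave number drifts as soon as $d>0$. Only the separation along $x$ enters the exact phases in Eq. (2), and the wave number stays locked until $d=D_L$.

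By Eq. (3), the best two-row state has $\Delta=\sqrt{d_c^2-d^2}$ for $d<d_c$, where $\Pi(d_c)=\upsilon^2$. Beyond the Lifshitz point, however, there is a nonempty range
$$\Pi(d)\le\upsilon^2<\Lambda(d).\tag{4}$$
Here $S(0)$ is both the best two-row state and unstable, so no two-row state is a ground state. The straight and zigzag phases therefore cannot meet.

For $n=\kappa=\upsilon=1$, the parameters of Ref. [5], the series converge fast enough to be summed by hand. The zigzag line starts at $\eta\approx0.4473$, as found there, and reaches the Lifshitz point at
$$\eta\approx0.645,\qquad d\approx0.82.$$
At $\eta=0.72$, Eq. (4) holds for $0.90\le d\le0.93$, with $q\approx0.68\pi$.

**Theorem 2.** *$S(0)$ is a ground state whenever $\upsilon^2\ge4b^2\sum_{j\ge1}j^2f''(s_j)$.*

For $n=\kappa=\upsilon=1$, this covers every $d$ when $\eta\le0.367$.

The main theorem gives the exact threshold. Define the steepness of the potential and the ratio of couplings by
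$$p=n+\kappa/\eta,\qquad\theta(D)=w_1/w_2.$$
Large $p$ includes the Yukawa potential of Ref. [5] at low density. Angular brackets denote averages over particles.

**Theorem 3.** *Let $0<\gamma\le1/5$. There are $p_0$ and $\Delta_0>0$, depending only on $\gamma$, such that the following hold for $p\ge p_0$.*

*(a) If $2+\gamma\le\theta(d)\le(4-\gamma)p$, then $S(0)$ is a ground state if and only if $\upsilon^2\ge\Lambda(d)$. It is then the only one.*

*(b) In the same range, let $\upsilon^2=(1-\mu)\Lambda(d)$ with $\mu\downarrow0$. The infimum of $E/M$ lies below the value for $S(0)$ by an amount of exact order $\mu^2$. Configurations achieving at least half this gain have $\langle y^2\rangle$ of exact order $\mu$. Every configuration with lower energy than $S(0)$ has $y\not\equiv0$ and obeys*
$$\sum_k(\cos k-\cos q)^2|\hat y_k|^2\le C(\gamma)\,\mu\sum_k|\hat y_k|^2.\tag{5}$$

*(c) Suppose $D\le D_L$, $\theta(D)\le1/\gamma$, $\upsilon^2=\Pi(D)$ and $0<\Delta\le\Delta_0/\eta$. Then $S(\pm\Delta)$ are the only ground states.*

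*(d) If $\theta(d)\le4/3-\gamma$ or $\theta(d)\ge(4+\gamma)p$, then $S(0)$ already fails to be a ground state for some $\upsilon^2>\Lambda(d)$.*

For large $p$, the straight phase therefore ends as follows. The separation increases down the table.

| Range of $\theta$ | End of the straight phase |
|---|---|
| $\theta>4p$ | before the linear instability |
| $4<\theta<4p$ | second order, $q=\pi$ |
| $2<\theta<4$ | second order, $\cos q\simeq-\theta/4$ |
| $\theta<4/3$ | before the linear instability |

**Corollary 1.** *Let $p\ge p_0$. For every $M_0$ there is an open set of $(d,\upsilon)$, adjoining the straight phase, in which no configuration with $M\le M_0$ is a ground state.*

*Proof.* By Theorem 1, choose $d$ inside the range of (a) with $q/\pi$ irrational. Cells with $M\le M_0$ admit finitely many wave numbers, all different from $\pm q$. For nearby $d$ and small $\mu>0$, Eq. (5) shows that none of these cells goes below $S(0)$. But $S(0)$ is unstable there. ∎

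### B. Case B: Horizontal offset

Now add an offset $d_y>0$. The function $\Delta(\upsilon^2-\Pi(D))$ has a positive derivative in $\Delta>0$ wherever it is positive. Hence Eq. (3) has exactly one positive root, which depends smoothly on the parameters.

**Corollary 2.** *If $p\ge p_0$ and this root satisfies $D\le D_L$, $\theta(D)\le1/\gamma$ and $\Delta\le\Delta_0/\eta$, then $S(\Delta)$ is the unique ground state.*

*Proof.* Equation (3) gives $\Pi=\Pi(D)<\upsilon^2$ and
$$\upsilon^2(y-\sigma d_y/2)^2=\Pi y^2+(\upsilon^2-\Pi)(y-\sigma\Delta/2)^2+\text{const}.$$
By Theorem 3(c), the first term together with the interaction is minimized by $S(\pm\Delta)$. The second term selects $S(\Delta)$. ∎

The offset thus acts as the field conjugate to $\Delta$. Any small offset removes the zigzag transition, and $\Delta\propto d_y^{1/3}$ on the former critical line.

## IV. Theory of the transitions

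Throughout this section $d_y=0$.

### A. Stability point

Since $f$ is completely monotone, $f(s)=\int_0^\infty e^{-\tau s}d\nu(\tau)$ with $\nu\ge0$. Put $u=\cos k$, $a=e^{-\tau b^2}$ and $\rho=e^{-\tau D^2}$. Jacobi's product formula reads
$$\Theta(u):=\sum_{j\in\mathbb Z}a^{j^2}\cos jk=\prod_{m\ge1}(1-a^{2m})(1+2a^{2m-1}u+a^{4m-2}).$$
Each factor is positive, increasing and affine on $[-1,1]$, so $\Theta'>0$ and $\Theta''>0$. Separating even and odd $j$ gives
$$-\frac{d\Omega}{du}=\frac12\int\tau\big[(1+\rho)\Theta'(u)-(1-\rho)\Theta'(-u)\big]d\nu.$$

The right side increases strictly with $u$ and decreases strictly with $D$. It is positive at $u=0$, and positive everywhere when $D=0$. For each $u<0$ it becomes negative as $D\to\infty$. At $u=-1$ it equals $2\sum(-1)^{j+1}j^2w_j$.

It therefore has no zero in $(-1,1]$ for $D\le D_L$. For $D>D_L$ it has a single zero, which rises continuously from $-1$ to $0$. This proves Theorem 1.

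### B. A bound for all parameters

We use the following result of Cohn and Kumar [8, Sec. 9]. For $\tau,b>0$ there is an integrable band-limited function $h(x)\le e^{-\tau x^2}$ with $\hat h\ge0$ and
$$\hat h(0)/b-h(0)=\sum_{j\ne0}e^{-\tau j^2b^2}.$$
For the same $h$ and any other spacing, Poisson summation gives this relation with "$\le$". Differentiating in the spacing therefore yields $\hat h(0)/b=4\tau\sum_{j\ge1}j^2b^2e^{-\tau j^2b^2}$.

Consider the planar pair energy $e^{-\tau(X^2+Y^2)}\ge h(X)e^{-\tau Y^2}$, where $X,Y$ are coordinate differences. Expand the periodized $h$ in a Fourier series. Every mode contributes nonnegatively, because the Gaussian in $Y$ is positive definite. Keep only the zero mode and use
$$\sum_{i,l}e^{-\tau(y_i-y_l)^2}\ge M^2-2\tau M\sum y_i^2.$$
The energy is then at least that of the equidistant straight chain minus $\tau(\hat h(0)/b)\sum y_i^2$.

For two channels, with $\rho=e^{-\tau d^2}$,
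$$e^{-\tau s}=\big(\rho+(1-\rho)[\text{same channel}]\big)e^{-\tau(X^2+Y^2)}.$$
Apply the bound to all particles with spacing $b$, and to each channel with spacing $2b$. The state $S(0)$ is equidistant in both senses. The total loss is at most $4\tau^2b^2\sum_jj^2e^{-\tau s_j}\sum_iy_i^2$, and integration against $\nu$ proves Theorem 2.

### C. Energy inequality for steep potentials

Choose units with $\eta=1$ and $\Lambda(D)=1$, so that $b=1/2$ and $s_2=1$. Below, $c,C>0$ depend only on $\gamma$, and $o(1)$ is uniform as $p\to\infty$. Define
$$\xi_i=x_{i+1}-x_i-\tfrac12,\qquad Y_i=y_{i+1}-y_i,\qquad\chi_i=[\sigma_i=\sigma_{i+1}],$$
$$\omega_i=\min(\xi_i^2,1)+\chi_i,\qquad v_i=y_i^2-\Delta^2/4,\qquad r_i=y_{i-1}-2u_*y_i+y_{i+1},$$
where $u_*=\cos q\in[-1,0)$. Let $E_0$ be the energy of $M$ particles in $S(\Delta)$.

**Proposition.** *Let $\upsilon^2=1$. Assume either $\Delta=0$ and the range of Theorem 3(a), or the hypotheses of Theorem 3(c). For $p\ge p_0$, every configuration satisfies*
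$$E-E_0\ge c\sum_i\big[\omega_i+r_i^2+\min(v_i^2,|v_i|)\big].\tag{6}$$

The proof occupies this subsection and the next two. It uses convexity in squared distances, as in the stress-energy method for tensegrities [13]. It also treats nearly perfect and defective regions separately, as in Theil's crystallization proof [14].

*Size of the couplings.* From $w=f\,(n+\kappa\sqrt s)/2s$ we obtain
$$w_j\le(j/2)^{-p-1}w_2\quad(j\ge2),\qquad\frac{f''}w=\frac1{2s}\Big(n+\kappa\sqrt s+1+\frac n{n+\kappa\sqrt s}\Big).\tag{7}$$
Hence $\sum_{j\ge3}j^4w_j=o(w_2)$, and
$$\Omega=2w_1(1-u)+4w_2(1-u^2)+o(w_2).\tag{8}$$
Maximizing gives $w_2=4/(\theta+4)^2+o(1)$ for $\theta\le4$, and $w_1=1/4+o(1)$ for $\theta\ge4$. Also, $D\le D_L$ implies $\theta\ge4-o(1)$.

Under either hypothesis we therefore have $w_1\ge c$, $w_2\ge c/p$ and
$$c\le P_2:=w_1+4w_2\le\tfrac23-c.\tag{9}$$
Equation (7) also gives $1-o(1)\le s_1<1$, so $d^2<3/4$. Both $f(s_1)$ and $f(1)$ are $o(1)$.

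Call a pair *close* if its distance is less than $1-\delta$, where $\delta=p^{-1/2}$. Its energy is then at least $\Gamma:=f(1)e^{\sqrt p}$, and $\Gamma\to\infty$.

*Exact decomposition.* With $\xi_{ij}=x_{i+j}-x_i-j/2$, put
$$B_{ij}=f(s_{ij})-f(s_j)+w_j\big(j\xi_{ij}+(y_{i+j}-y_i)^2-\Delta^2[j\text{ odd}]\big).$$
Since $\sum_i\xi_{ij}=0$ and $\Delta(1-\Pi)=0$,
$$E-E_0=\sum_{i,j}B_{ij}+Q,\qquad Q=\sum_k(1-\Omega(k))|\hat y_k|^2\ge0.\tag{10}$$
If the channels alternate from $i$ to $i+j$, then
$$B_{ij}=R_j(s_{ij}-s_j)-w_j\xi_{ij}^2,\qquad R_j(t):=f(s_j+t)-f(s_j)+w_jt\ge0.\tag{11}$$

*Distant neighbors.* Let $j\ge3$. If $\omega_i,\dots,\omega_{i+j-1}$ are all less than 1, Eq. (11) gives $B_{ij}\ge-jw_j\sum_{l=i}^{i+j-1}\omega_l$. In every case, $\xi_{ij}\ge-j/2$ gives $B_{ij}\ge f(s_{ij})-Cj^2w_j$. Consequently
$$\sum_i\sum_{j\ge3}B_{ij}\ge\sum_i\big(\tfrac12\Gamma z_i-o(1)\omega_i\big),$$
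where $z_i=1$ if some pair $(i,i+j)$ with $j\ge3$ is close, and $z_i=0$ otherwise.

*Transverse form.* As a function of $u$, $1-\Omega$ vanishes at $u_*$ and has second derivative $(8+o(1))w_2$. Here we used $|T_j''|\le j^4$ for Chebyshev polynomials. Thus
$$1-\Omega\ge\alpha(1+u)+4\beta(u-u_*)^2,\tag{12}$$
and the two sides differ by $o(1)$. The coefficient $\beta$ is $(1+o(1))w_2$. The coefficient $\alpha\ge0$ is zero if $u_*>-1$, and is $2w_1-8w_2+o(w_2)$ if $u_*=-1$. Hence $Q\ge\sum g_i$, where
$$g_i=\tfrac\alpha4\big[(y_{i-1}+y_i)^2+(y_i+y_{i+1})^2\big]+\beta r_i^2\ge cr_i^2.$$
For the last inequality, note that $u_*>-1$ implies $\theta\le4+o(1)$ and so $\beta\ge c$. If $u_*=-1$, then $g_i\ge(\alpha/8+\beta)r_i^2$. When $\theta\ge5$ we also have $g_i\ge cU_i^2$, with $U_i=y_{i+1}-y_{i-1}$.

Altogether, $E-E_0\ge\sum e_i$, where
$$e_i=\tfrac12(B_{i-1,1}+B_{i,1})+B_{i-1,2}+g_i+\tfrac12\Gamma z_i-o(1)\omega_i.\tag{13}$$

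*Partition.* Put $m_i=|\xi_i|+|y_i|+\chi_i$. We will choose small constants in the order $\varepsilon\gg\varepsilon_1\gg\Delta_0$, and then choose $p_0$.

Call $i$ *quiet* if $m_l\le\varepsilon_1$ for all $|l-i|\le4$. An interval $[i,i')$ between consecutive quiet sites is a *block* if it contains a site with $m_l>\varepsilon$. The sites outside blocks form *stretches*. On a stretch, and within four sites of it, $m_l\le\varepsilon$.

### D. Nearly perfect regions

On a stretch the channels alternate. With $\zeta_i=\xi_{i-1}+\xi_i$, define
$$t_i=s_{i1}-s_1=\xi_i+\xi_i^2+Y_i^2-\Delta^2,\qquad\tilde t_i=s_{i-1,2}-1=2\zeta_i+\zeta_i^2+U_i^2.$$
By Eq. (11),
$$e_i\ge N_i-\Big(\frac{w_1}4+w_2\Big)\zeta_i^2-\frac{w_1}4(\xi_i-\xi_{i-1})^2-o(1)\xi_i^2,\tag{14}$$
$$N_i=\tfrac12R_1(t_{i-1})+\tfrac12R_1(t_i)+R_2(\tilde t_i)+g_i.$$
Near $s=1$ we have $f''/w\ge p/4$, so $R_j(t)\ge cw_j\min(pt^2,|t|)$ for $j=1,2$. For $p\ge1/\varepsilon$ and $|t|\le C\varepsilon$, this gives
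$$R_j(t)\ge cw_jt^2/\varepsilon.\tag{15}$$
We also need the parallelogram identity
$$2t_{i-1}+2t_i-\tilde t_i=(\xi_i-\xi_{i-1})^2+\big(r_i-2(1-u_*)y_i\big)^2-4\Delta^2.\tag{16}$$

*First case: $\theta\le1/\gamma$.* Here $w_2\ge c$. Either $\Delta=0$ or $u_*=-1$, so Eq. (16) implies
$$|v_i|\le C\big(|t_{i-1}|+|t_i|+|\tilde t_i|\big)+C\varepsilon\big(|r_i|+|\xi_{i-1}|+|\xi_i|\big).$$
If $\Delta=0$, then $Y_i^2\le2v_i+2v_{i+1}$. If $u_*=-1$, squaring $y_{i-1}=r_i-2y_i-y_{i+1}$ gives
$$Y_i^2-\Delta^2=3v_i+\tfrac32v_{i+1}-\tfrac12v_{i-1}+O(\varepsilon|r_i|).$$
Finally, $|\xi_i|\le2|t_i|+2|Y_i^2-\Delta^2|$.

Square these estimates, sum over the stretch, and absorb the term $C\varepsilon^2\sum\xi_i^2$ on the left. With Eq. (15) and $g_i\ge cr_i^2$, we get
$$\sum(\xi_i^2+v_i^2)\le C\varepsilon\sum N_i+C\varepsilon_1^2.$$
The last term comes from the quiet ends. For small $\varepsilon$, the negative terms in Eq. (14) thus sum to at most $\frac12\sum N_i+C\varepsilon_1^2$.

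*Second case: $\Delta=0$ and $5\le\theta\le(4-\gamma)p$.* Put $N_i'=N_i-R_2(\tilde t_i)$ and $\tilde t_-=\max(-\tilde t_i,0)$. The identity
$$(\xi_i-\xi_{i-1})(1+\zeta_i)=t_i-t_{i-1}-U_i(Y_i-Y_{i-1})$$
gives $(\xi_i-\xi_{i-1})^2\le C\varepsilon N_i'$.

If $\zeta_i\ge0$, then $\zeta_i\le t_{i-1}+t_i$. If $\zeta_i<0$, then $(2-|\zeta_i|)|\zeta_i|\le\tilde t_-+U_i^2$. In both cases
$$\zeta_i^2\le\tfrac14(1+C\varepsilon)\tilde t_-^{\,2}+C\varepsilon N_i'.$$
Since $f''$ decreases, $R_2(\tilde t_i)\ge\frac12f''(1)\tilde t_-^{\,2}\ge\frac14pw_2\tilde t_-^{\,2}$. Therefore
$$\Big(\frac{w_1}4+w_2\Big)\zeta_i^2\le(1+C\varepsilon)\frac{\theta+4}{4p}R_2(\tilde t_i)+C\varepsilon N_i'.$$
The coefficient of $R_2$ is at most $1-\gamma/8$ for small $\varepsilon$ and large $p$. Because $pw_2\ge c$, these bounds and Eq. (16) also give $\xi_i^2+y_i^4\le CN_i$. Hence $e_i\ge cN_i$.

In both cases, every stretch satisfies
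$$\sum e_i\ge c\sum(\xi_i^2+r_i^2+v_i^2)-C\varepsilon_1^2.\tag{17}$$
The end term is absent if the stretch is the whole cell.

### E. Defective regions

Large distortions are controlled by a packing inequality.

**Lemma.** *If $m$ points in the plane have mutual distances at least 1 and $x$-extent at most $\ell$, then $m\le\ell+1+3\sum y^2$.*

*Proof.* Points with $y^2\ge1/3$ may be discarded. Two remaining points on the same side of the axis differ in $x$ by more than $\sqrt{2/3}$. So two consecutive gaps in $x$ cannot both be less than $1/3$. Join points separated by a gap less than $1/3$, obtaining clusters of one or two points.

Give each cluster the half-width $H=\frac12\sum(1-3y^2)$, and let $\bar y$ be its mean ordinate.

- A single point has $H=\frac12-\lambda$, with $\lambda=\frac32\bar y^2$.
- A pair of length $l\ge1$ has $H\le\frac13-\lambda$, with $\lambda=3\bar y^2+\frac34(l^2-1)$.

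Take two consecutive clusters, whose centroids differ in $x$ by $A\ge1/3$. Put $K=H+H'$ and $T=\lambda+\lambda'$. The mean squared distance between their points is at least 1. It equals $A^2+(\bar y-\bar y')^2$, plus $l^2/4$ for each pair.

Use $(\bar y-\bar y')^2\le2\bar y^2+2\bar y'^2$ for clusters of equal size. For a pair and a single point, use $(\bar y-\bar y')^2\le3\bar y^2+\frac32\bar y'^2$. This gives:

| Clusters | $A^2\ge$ | $K\le$ | Hence $A^2\ge$ |
|---|---|---|---|
| two singles | $1-4T/3$ | $1-T$ | $(4K-1)/3$ |
| pair and single | $3/4-T$ | $5/6-T$ | $K-1/12$ |
| two pairs | $1/2-T$ | $2/3-T$ | $K-1/6$ |

The last column is at least $K^2$ on $[\frac13,1]$, $[\frac13,\frac56]$ and $[\frac13,\frac23]$, respectively. For $K\le1/3$ we already have $A\ge K$. So $A\ge H+H'$ always. Summing, and using $H\le1/2$ at the two ends, gives $2\sum H\le\ell+1$. ∎

Let $I=[i,i')$ be a block. Let $Z$ count the $l\in I$ that form a close pair with some $l'\in(l,i']$. Sums below run over $I$.

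In Eq. (13), the terms linear in the gaps add up to $P_2\sum\xi_l$. By Eqs. (8) and (12), the terms quadratic in $y$ have total Fourier symbol $1+o(1)$. Both statements hold up to $O(\varepsilon_1)$ from the quiet ends. Thus
$$\sum e_l\ge P_2\sum\xi_l+(1-o(1))\sum y_l^2+\tfrac12\Gamma Z-(o(1)+\Delta^2)|I|-C\varepsilon_1.\tag{18}$$

We bound $\sum\xi_l$ in two ways. First, delete the $Z$ particles from $i,\dots,i'$. Apply the Lemma to each channel, with lengths divided by $1-\delta$. Since the ends are quiet, the two extents add up to at most $2(x_{i'}-x_i)-1+2\varepsilon_1$. Therefore
$$\sum\xi_l\ge-\big(\tfrac32+o(1)\big)\sum y_l^2-Z-o(1)|I|-C\varepsilon_1.\tag{19}$$

Second, if $(l,l+1)$ is not close, then $(\frac12+\xi_l)^2\ge\frac14+\frac34\chi_l-2\delta-Y_l^2$. In all cases it follows that $\xi_l+A_l\ge\chi_l/2$, where
$$A_l=4\delta+2Y_l^2+[(l,l+1)\text{ close}].$$
Hence $|\xi_l|+\chi_l\le3\xi_l+4A_l$, and
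$$\sum\xi_l\ge\tfrac13\sum(|\xi_l|+\chi_l)-C\sum y_l^2-CZ-o(1)|I|-C\varepsilon_1.\tag{20}$$

Insert into Eq. (18) a convex combination of Eqs. (19) and (20), with a small fixed weight on the latter. By Eq. (9), the coefficient of $\sum y_l^2$ stays positive. So does that of $Z$, since $\Gamma\to\infty$. We obtain
$$\sum e_l\ge cW_I-(o(1)+\Delta^2)|I|-C\varepsilon_1,\qquad W_I=\sum(|\xi_l|+\chi_l+y_l^2).\tag{21}$$

A block contains a site with $m_l>\varepsilon$. Each of its sites except the first is within four sites of a site of the block with $m_l>\varepsilon_1$. Thus
$$W_I\ge\max\big(\varepsilon^2/4,\ \varepsilon_1^2|I|/72\big).$$
Choose $\varepsilon_1\ll\varepsilon^2$, then $\Delta_0\ll\varepsilon_1$, and then $p_0$ large.

With these choices $cW_I/2$ absorbs the negative terms of Eq. (21), and also the end term in Eq. (17) for the following stretch. The remainder dominates the block's share of the right side of Eq. (6).

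If no site is quiet, apply the same estimates to an interval of many periods. The bound $W_I\ge\varepsilon_1^2|I|/72$ persists, and the end terms stay bounded and drop out in the limit. This proves the Proposition.

### F. Proof of Theorem 3

*Parts (a) and (c).* Equality $E=E_0$ in Eq. (6) forces equal gaps, alternating channels and $|y_i|=\Delta/2$. For $\Delta>0$, the condition $r_i=0$ also forces the signs of $y_i$ to alternate. This proves (c), and (a) at $\upsilon^2=\Lambda$. Increasing $\upsilon^2$ adds a nonnegative term that vanishes on $S(0)$. Decreasing it makes $S(0)$ unstable.

*Part (b).* At $\upsilon^2=1-\mu$, a configuration below $S(0)$ satisfies
$$c\big\langle r^2+\min(y^4,y^2)\big\rangle<\mu\langle y^2\rangle.$$
Parseval's identity gives Eq. (5). For $0<A\le1$ we have $y^2\le A+\min(y^4,y^2)/A$. Taking $A=2\mu/c$ yields $\langle y^2\rangle\le4\mu/c$. The gain per particle is at most $\mu\langle y^2\rangle\le4\mu^2/c$.

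Conversely, displace $S(0)$ by $y_i=A\cos(ki)$, with $k/\pi$ rational and $\Omega(k)\ge1-\mu/2$. The energy per particle changes by at most $-\mu A^2/4+8A^4\sum_jf''(s_j)$. Optimizing $A$ gives a gain of order $\mu^2$. Since the gain is at most $\mu\langle y^2\rangle$, the lower bound on $\langle y^2\rangle$ follows.

*Part (d).* Let $\upsilon^2=1$. The pressure of $S(0)$ is $P=\sum j^2w_j$. It suffices to find a denser state with a lower enthalpy per particle, $E/M+P\times(\text{mean gap})$. Indeed, a small fraction of that state, combined in a long cell with slightly expanded $S(0)$, then has lower energy at the prescribed density. The inequality is strict, so it persists for slightly larger $\upsilon$.

For $\theta\ge(4+\gamma)p$ we have $q=\pi$. Take alternating channels with
$$x_i=i(\tfrac12+\xi),\qquad y_i=\tfrac12(-1)^i\sqrt{-\xi-\xi^2},\qquad\xi\uparrow0.$$
For a general cell length, the right side of Eq. (10) is the excess enthalpy. Here $Q=0$ and first-neighbor distances are unchanged. By Eqs. (7) and (11), the excess per particle is at most
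$$\xi^2\Big[-w_1+\tfrac12\sum_{j\ge2}j^4f''(s_j)\Big]+o(\xi^2).$$
The bracket equals $w_2[-\theta+(4+o(1))p]$, which is negative. This is the compression mechanism of Refs. [6,7].

For $\theta\le4/3-\gamma$, place the particles of channel $\sigma$ at $\big(m/2,\ \sigma(-1)^m\sqrt3/4\big)$, $m\in\mathbb Z$. All squared distances are at least $\min(1,s_1)$, so the interaction energy per particle is $o(1)$ by Eq. (7). The enthalpy per particle is $P/4+3/16+o(1)$, whereas that of $S(0)$ is at least $P/2$. Since $P=4/(\theta+4)+o(1)\ge3/4+c$, the trial state is lower. ∎

## V. Conclusions

For every potential considered, the zigzag instability of two vertically coupled channels ends at a unique Lifshitz separation. This accounts for the limited density range of the zigzag transition in Ref. [5]. For steep potentials we determined the exact boundary of the straight phase by comparison with all periodic configurations, and proved that the transition is second order on both sides of the Lifshitz point. Beyond that point, approaching the minimum energy requires arbitrarily long periods, which a simulation cell of fixed size cannot supply.

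The constant $p_0$ has not been computed, so at $n=\kappa=\upsilon=1$ only Theorems 1 and 2 are established. Theorem 3 leaves open the interval $4/3\le\theta\le2$, and Corollary 2 does not reach purely horizontal coupling. Whether the modulation locks into commensurate plateaus farther from the transition is also open.

## References

[1] G. Piacente, I. V. Schweigert, J. J. Betouras, and F. M. Peeters, Phys. Rev. B **69**, 045324 (2004).

[2] J. E. Galván-Moya, V. R. Misko, and F. M. Peeters, arXiv:1406.2598.

[3] S. Fishman, G. De Chiara, T. Calarco, and G. Morigi, Phys. Rev. B **77**, 064111 (2008).

[4] J. E. Galván-Moya and F. M. Peeters, arXiv:1207.4320.

[5] J. E. Galván-Moya, K. Nelissen, and F. M. Peeters, arXiv:1207.4315.

[6] F. Cartarius, G. Morigi, and A. Minguzzi, arXiv:1405.6685.

[7] T. Dessup, C. Coste, and M. Saint Jean, Phys. Rev. E **91**, 032917 (2015).

[8] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

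[9] L. Bétermin, H. Knüpfer, and F. Nolte, arXiv:1804.05743.

[10] C. B. Muratov and T. M. Simon, arXiv:2612.00414; OpenAI, *Universal optimality of the triangular lattice*, preprint (2026).

[11] R. M. Hornreich, M. Luban, and S. Shtrikman, Phys. Rev. Lett. **35**, 1678 (1975).

[12] G. H. F. van Raaij, K. J. H. van Bemmel, and T. Janssen, arXiv:cond-mat/0004270.

[13] R. Connelly, Invent. Math. **66**, 11 (1982).

[14] F. Theil, Commun. Math. Phys. **262**, 209 (2006).
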